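# Provably Secure Communication Scheme Based on a Single Lissajous Map

Claude

*Autonomous unpublished manuscript*

## Abstract

Zhou et al. built a cryptosystem on a one-way coupled lattice of three Lissajous maps and argued, from simulations and approximate calculations, that it withstands several known attacks. We construct a scheme with one site and one real key parameter. Assuming the hardness of ring learning with errors, we prove that it withstands every polynomial-time intruder with temporary access to the receiver. The site supplies many jointly pseudorandom key streams, and synchronization is exact in finite time despite rounding errors. The main tool is unconditional: at polynomial precision, the digits of one Lissajous map can evaluate any polynomial-size sum of products. It also shows that a secure lattice of our form with a fixed number of sites exists if and only if constant-depth threshold circuits can compute pseudorandom functions. The precision required is far above double precision, so the gain is in security and not in speed.

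## 1. Introduction

Chaos synchronization [1] has inspired many ciphers in which the ciphertext itself drives the receiver into step with the transmitter. One prominent class combines a one-way coupled map lattice (OCML) with INT and MOD operations [2]. Such ciphers have been tested against the error function attack (EFA) [3] and constant driving [4], and their prototype fell to the differential-like chosen cipher attack (DCCA) [5]. In response, Zhou et al. [6] equipped each site with a Lissajous map. They reported key sensitivity at the level of double precision with three sites, parallel key streams, and resistance to EFA and DCCA. Evidence of this kind says nothing about the next attack. Further designs have appeared [7], several later self-synchronizing chaotic ciphers have been broken by chosen ciphertexts [8,9], and Everett [10] has broken a class of single-map generators and called for security reductions. The guarantees we know of assume a pseudorandom component [11,12] or add a conventional primitive such as HMAC to the dynamics [13]. For periodic functions themselves, hardness of learning is known from noisy random samples in high dimension [14], which does not cover an intruder who chooses the input.

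In this study we prove that the real-valued Lissajous map can itself be the pseudorandom component. We reduce the system size from three to one, obtain $d$ parallel channels from that site, and replace the list of resisted attacks by a reduction to ring learning with errors (Ring-LWE). We know of no earlier such reduction for a chaos-synchronization cipher. The hard function underneath is that of Banerjee, Peikert and Rosen [15]. What is new is that one Lissajous map, with an efficiently computable parameter of polynomial length, evaluates this function exactly, and can equally evaluate a whole layer of a threshold circuit.

Section 2 proves the representation theorem. Section 3 exhibits a leak in the scheme of Ref. [6], presents the new cryptosystem and proves synchronization. Section 4 contains the security proofs, and section 5 concludes.

## 2. Deterministic randomness and sums of products

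Deterministic randomness refers to sequences such as $\sin^2(\theta\pi z^n)$, whose next value need not be a function of the previous ones [16]. Its asymptotic model, the Lissajous map [6], observes a hidden state through the non-invertible function

$$G_b(x)=\sin^2(b\arcsin\sqrt x)$$

with large $b$. In the centered variable $u=2x-1$,

$$V_b(u):=2G_b(x)-1=-\cos\big(b\,(\pi/2+\arcsin u)\big). \tag{1}$$

Networks of fixed size built from $\sin$ and $\arcsin$ can approximate any continuous function [17], and recent variants use modular arithmetic to bound the length of the parameters [18]. However, an arbitrary function of $k$ bits needs $2^k$ bits of parameters. A cipher needs a short parameter that can be found efficiently. We obtain one for the following class.

A *product sum* of size $(k,m,h)$ is a function

$$P(w)=\sum_{t=1}^m c_t\prod_{j=1}^k\alpha_{tj}(w_j),\qquad w\in\{\pm1\}^k, \tag{2}$$

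with rational $c_t$ and integers $\alpha_{tj}(\pm1)$ of absolute value at most $2^h$. Constants and rational linear combinations of product sums are again product sums. We write $\|x\|$ for the distance from $x$ to the nearest integer.

**Theorem 1.** For all integers $k,m,h,p\ge1$ there are powers of two $\Lambda$ and $1/\eta\ge 8$, of bit length polynomial in $k,m,h,p$, with the following property. Let $P$ be a product sum of size $(k,m,h)$, let $U\ge1$ be a power of two, and put $\tau=\eta^{k+1}/U^2$. One can compute in polynomial time a dyadic rational $b\ge0$ such that

$$\|\Lambda V_b(\tau W)-P(w)\|\le2^{-p} \tag{3}$$

whenever $w\in\{\pm1\}^k$ and

$$W=J+\sum_{j=1}^k\eta^jw_j+\xi,\qquad J\in\mathbb Z,\quad|\xi|\le4\eta^{k+1},\quad|W|\le U. \tag{4}$$

*Proof.* We first merge the $m$ products into one product of Gaussian integers whose modulus does not depend on $w$. Put

$$D=(2m)!\,2^{kh+p+2},\qquad \nu_t=1+itD\quad(t=\pm1,\dots,\pm m).$$

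These are complex analogues of the moduli in Gödel's $\beta$-function. They are pairwise coprime in $\mathbb Z[i]$. Indeed, a prime dividing $\nu_t$ and $\nu_{t'}$ divides $(t-t')D$. Since $t-t'$ divides $D$, the prime divides $D$, and hence $1$. The product of the moduli is the integer $\Pi=\prod_{t=1}^m(1+t^2D^2)$.

The Chinese remainder theorem gives $z_j\in\mathbb Z[i]$, with real and imaginary parts in $[1,\Pi]$, such that for $t=1,\dots,m$

$$z_j\equiv\alpha_{tj}(1)\pmod{\nu_t},\qquad z_j\equiv\alpha_{tj}(-1)\pmod{\nu_{-t}}.$$

Conjugating the second congruence gives $\bar z_j\equiv\alpha_{tj}(-1)\pmod{\nu_t}$. Therefore

$$z(w):=\prod_{w_j=1}z_j\prod_{w_j=-1}\bar z_j\equiv\prod_{j}\alpha_{tj}(w_j)\pmod{\nu_t}.$$

Choose $\kappa_t\in\mathbb Z[i]$ with $|\kappa_t-c_t\nu_t|\le1$, and put $\theta=\sum_{t=1}^m\kappa_t/\nu_t$. Modulo $\mathbb Z[i]$, the number $\theta z(w)$ equals $\sum_t(\kappa_t/\nu_t)\prod_j\alpha_{tj}(w_j)$. As $|\kappa_t/\nu_t-c_t|\le1/D$,

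$$\|\operatorname{Re}(\theta z(w))-P(w)\|\le m2^{kh}/D\le2^{-p-2}. \tag{5}$$

Next we make the amplitude independent of $P$. The modulus $\Gamma=|z(w)|=\prod_j|z_j|$ lies in $[1,(2\Pi)^k]$. Let $\Lambda$ be the least power of two that is at least $2^{2p+10}(2\Pi)^{3k}$, and put $\rho=\Lambda/\Gamma$. Choose $X\in[\rho-2,\rho]$ with $X\equiv\operatorname{Re}\theta\pmod 1$. Then $Y_0=\sqrt{\rho^2-X^2}\le2\sqrt\rho$. Choose $Y\equiv\operatorname{Im}\theta\pmod1$ with $|Y-Y_0|\le1$. The number $\sigma=X+iY$ is congruent to $\theta$ modulo $\mathbb Z[i]$, so it may replace $\theta$ in Eq. (5). Moreover,

$$\big||\sigma|-\rho\big|\le|Y^2-Y_0^2|/\rho\le5/\sqrt\rho .$$

Put $\phi_0=\arg\sigma$, $\phi_j=\arg z_j$ and $\psi(w)=\phi_0+\sum_jw_j\phi_j$. Then $\operatorname{Re}(\sigma z(w))=\Gamma|\sigma|\cos\psi(w)$. This differs from $\Lambda\cos\psi(w)$ by at most $5\Gamma^{3/2}\Lambda^{-1/2}\le2^{-p-2}$. Hence

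$$\|\Lambda\cos\psi(w)-P(w)\|\le2^{-p-1}. \tag{6}$$

Finally we store all the phases in one frequency. Let $1/\eta$ be the least power of two that is at least $2^{p+5}(k+3)\Lambda$. Choose integers $0\le A_j<1/\eta$ with

$$\Big\|A_0\eta-\frac{\phi_0+\pi}{2\pi}\Big\|\le\eta,\qquad\Big\|A_j\eta-\frac{\phi_j}{2\pi}\Big\|\le\eta\quad(1\le j\le k).$$

Put $A=\sum_{j=1}^kA_j\eta^{1-j}$, an integer less than $\eta^{-k}$. In the product $A\eta^j$, the terms of index above $j$ are integers, and those of index below $j$ total less than $\eta$. Thus $\|A\eta^j-\phi_j/2\pi\|\le2\eta$.

Take $b=4(B+A_0\eta)$, with an integer $B\ge0$ such that $|b-2\pi A/\tau|\le8$. Then $b\le8\eta^{-k}/\tau$. For $u=\tau W$ we have $|u|\le\eta^{k+1}/U$ and $|\arcsin u-u|\le|u|^3$, so

$$|b\arcsin u-2\pi AW|\le8|u|+b|u|^3\le8\eta^{k+1}+8\eta^{k+2}\le2\eta .$$

Also $AJ$ is an integer, $|A\xi|\le4\eta$, and $b\pi/2=2\pi(B+A_0\eta)$. Consequently the argument of the cosine in Eq. (1) equals $\pi+\psi(w)$ modulo $2\pi$, up to an error of at most

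$$2\pi(1+2k+4)\eta+2\eta\le13(k+3)\eta\le2^{-p-1}/\Lambda .$$

Together with Eq. (6), this gives Eq. (3).

All integers above have polynomial length, and the congruences are solved by Euclid's algorithm. Each choice that involves a real number leaves slack, so approximations of polynomial precision suffice. ∎

Two families of product sums will be needed. Both come from standard interpolation. Let $R=\mathbb Z[X]/(X^d+1)$, and let $|g|_1$ be the sum of the absolute values of the coefficients of $g\in R$.

**Lemma 1.** (a) Any rational-valued function of $\sum_j\omega_jw_j$, with integer weights satisfying $\sum_j|\omega_j|\le H$, is a product sum with $m=H+1$ and $h=\lceil H\log_2(H+1)\rceil$.

(b) If $c,g_1,\dots,g_k\in R$ and $|g_j|_1\le\beta$ with $\beta\ge2$, then each coefficient of $c\prod_{w_j=1}g_j$ is a product sum with $m=(k+1)d$ and $h=\lceil\log_2(\beta m^d)\rceil$.

Both representations can be computed in polynomial time.

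*Proof.* (a) The function depends only on $v=\sum_j(|\omega_j|+\omega_jw_j)/2\in\{0,\dots,H\}$. The Vandermonde matrix $(t^v)$, $1\le t\le H+1$, is invertible, so the function has the form $\sum_tc_tt^v$. Each $t^v$ factors over $j$.

(b) Before reduction modulo $X^d+1$, the product is a polynomial of degree less than $m$. Its coefficients, and those of its remainder, are fixed rational combinations of its values at $X=1,\dots,m$. The value at $t$ is $c(t)\prod_j\alpha_{tj}(w_j)$, where $\alpha_{tj}(1)=g_j(t)$ and $\alpha_{tj}(-1)=1$. ∎

## 3. Cryptosystem with a key-independent coupling unit

We first show why the key should be kept out of the coupling unit. With its stated parameters, the first site in Ref. [6] obeys

$$x(n+1)=0.01\,G_{a_1}(x(n))+0.99\,G_{a_1}(2^{-32}S_n),\qquad K_n=\operatorname{int}\big(2^{52}G_{2^{52}}(x(n))\big)\bmod2^{32},$$

where $S_n$ is the ciphertext and $a_1\in[2.5,100]$ is the key. Constant driving is a familiar attack [4,5,8]. Here we use it to measure the rate of convergence, which the output map fails to hide.

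**Proposition 1.** Suppose that $2.5\le a_1\le9$, that the arithmetic is exact, and that the first site supplies a key stream, as Ref. [6] proposes. Send the 500 ciphertext words $0,1,0,0,\dots,0$, and let $n$ be the last index with $K_n\ge2^{26}$. Then $10\sqrt{K_{n+1}/K_n}$ equals $a_1$ with relative error at most $2^{-20}$.

*Proof.* On $[0,0.01]$ we have $\sqrt x\le\arcsin\sqrt x\le1.0017\sqrt x$. With $t^2(1-t^2/3)\le\sin^2t\le t^2$, this gives $0.73\,a_1^2x\le G_{a_1}(x)\le1.004\,a_1^2x$. Hence $x(1)\le0.01$ and $2^{-32}\le x(2)\le0.01$. From then on, $x(n+1)/x(n)\in[1/22,0.82]$.

Thus $\zeta_n=2^{156}x(n)$ falls from at least $2^{124}$ at $n=2$ to below $2^8$ at $n=499$. Let $n_0$ be the last index with $\zeta_{n_0}\ge2^{27}$, so that $\zeta_{n_0}<22\cdot2^{27}$. For $n\ge n_0$ we have $x(n)<2^{-124}$, and expansion of the sines gives

$$2^{52}G_{2^{52}}(x(n))=\zeta_n(1\pm2^{-22})<2^{32},\qquad \zeta_{n+1}/\zeta_n=(a_1^2/100)(1\pm2^{-100}).$$

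So MOD is inactive from $n_0$ on, and $K_{n_0}\ge2^{26}$. The index $n$ in the statement is therefore at least $n_0$. Since $a_1^2/100\ge1/16$, INT changes the values at $n$ and $n+1$ by relative amounts of at most $2^{-26}$ and $1.01\cdot2^{-22}$. Adding the errors gives $K_{n+1}/K_n=(a_1^2/100)(1\pm2^{-20})$. ∎

This range includes the key $a_1=2.5$ used for illustration in Ref. [6]. We therefore set $a_1=1$, which makes the coupling unit linear, and move the key into the output map. The transmitter with $N$ sites is

$$x_1(n+1)=(1-\varepsilon)x_1(n)+\varepsilon\,(1+\delta_1s_n)/2, \tag{7a}$$

$$y_j(n)=G_{b_j}(x_j(n)),\qquad j=1,\dots,N, \tag{7b}$$

$$x_j(n)=(1-\delta_j)/2+\delta_j\,y_{j-1}(n),\qquad j=2,\dots,N, \tag{7c}$$

$$K_n(a)=\operatorname{int}\big(2^{\mu+aL}y_N(n)\big)\bmod2^\gamma,\qquad a=0,\dots,d-1, \tag{7d}$$

$$S_n(a)=\big(I_n(a)+K_n(a)\big)\bmod2^\gamma,\qquad s_n=(-1)^{S_n(0)}. \tag{7e}$$

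Here $I_n(a)$ and $S_n(a)$ are the plaintext and ciphertext in channel $a$. The rationals $0<\varepsilon<1$ and $0<\delta_j\le1/2$ and the integers $\mu,L,\gamma,d$ are public. The key is $(b_1,\dots,b_N)$. For $N=1$, Eq. (7c) is absent and the key is one number.

The receiver computes Eqs. (7a)–(7d) from the received bits $s_n$ and subtracts the key stream. Let $\ell$ be the security parameter. Each message begins with a preamble of $2\ell+2$ uniformly random driving bits, sent in the clear, during which the receiver gives no output. Each evaluation of Eqs. (7a)–(7c) may carry an arbitrary rounding error of at most $2^{-M}$, with the result kept in $[0,1]$.

A *program of depth $N$* consists of maps $\Phi_1,\dots,\Phi_{N-1}$ between sign vectors, whose coordinates are product sums, followed by integer-valued product sums $f_0,\dots,f_{d-1}$. We require $|f_a|<2^{L-3}$ and fix an integer $r$ with $\gamma\le r<L$. On $w\in\{\pm1\}^\ell$ the program computes

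$$F(w)_a=\Big\lfloor 2^{\gamma-r}f_a\big(\Phi_{N-1}\circ\dots\circ\Phi_1(w)\big)\Big\rfloor\bmod2^\gamma. \tag{8}$$

**Theorem 2.** Fix $N$. From a program of depth $N$ one can compute, in time polynomial in its description and $L$, a key and public parameters $\varepsilon,\delta_j,\mu,M$ such that

$$K_n=F(s_{n-1},\dots,s_{n-\ell})\qquad\text{for all }n\ge2\ell+2. \tag{9}$$

This holds for every initial state, every driving sequence and every pattern of rounding errors. The public parameters depend only on the size bounds of the program.

*Proof.* Let stage $j$ of the program have $k_j$ inputs, so $k_1=\ell$. Put

$$P_N=2^{-r}\sum_{a=0}^{d-1}2^{-aL}\big(f_a+\tfrac12\big),\qquad p_N=dL+3.$$

We work backwards. Theorem 1 supplies $\Lambda_j$ and $\eta_j$ for $P_j$ and $p_j$. If $j>1$, define

$$P_{j-1}=\sum_{i=1}^{k_j}\eta_j^{\,i}\,\Phi_{j-1,i},\qquad2^{-p_{j-1}}=\eta_j^{k_j+1}.$$

Now take $U_1=1$ and $U_j=2\Lambda_{j-1}$ for $j\ge2$, and obtain $\tau_j$ and $b_j$ from Theorem 1. Set

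$$\varepsilon=1-\eta_1,\quad\delta_1=\tau_1\eta_1/\varepsilon,\quad\delta_j=\tau_j\Lambda_{j-1}\ (j\ge2),\quad2^\mu=2^{\gamma+1}\Lambda_N.$$

Write $W_j=(2x_j-1)/\tau_j$ and $Z_j=\Lambda_j(2y_j-1)$. Choose $M$ so that one rounding changes $W_j$ by at most $\eta_j^{k_j+1}/2$ and $Z_j$ by at most $2^{-p_j}$. As $N$ is fixed, all lengths are polynomial.

Up to rounding, Eq. (7a) reads $W_1(n+1)=\eta_1(W_1(n)+s_n)$, and $|W_1(0)|\le\eta_1^{-\ell-1}$. For $n\ge2\ell+2$ it follows that

$$W_1(n)=\sum_{i=1}^\ell\eta_1^is_{n-i}+\xi,\qquad|\xi|\le4\eta_1^{\ell+1}.$$

Indeed, the older driving bits contribute at most $2\eta_1^{\ell+1}$, and the initial state and the accumulated rounding each contribute at most $\eta_1^{\ell+1}$. So Eq. (4) holds at site 1.

If Eq. (4) holds at site $j$ with the input of stage $j$, then $\|Z_j-P_j\|\le2^{1-p_j}$. For $j<N$, Eq. (7c) reads $W_{j+1}=Z_j$ up to rounding, and $|W_{j+1}|\le\Lambda_j+1\le U_{j+1}$. By the choice of $P_j$ and $p_j$, Eq. (4) then holds at site $j+1$ with the input of stage $j+1$. Hence $Z_N\equiv P_N+\xi'\pmod 1$ with $|\xi'|\le2^{-dL-2}$.

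Since $2^{\mu+aL}y_N=2^{\gamma+aL}(Z_N+\Lambda_N)$, we obtain

$$2^{\mu+aL}y_N\equiv2^{\gamma-r}\Big[\sum_{a'}2^{(a-a')L}\big(f_{a'}+\tfrac12\big)+2^{r+aL}\xi'\Big]\pmod{2^\gamma}.$$

Inside the bracket, the terms with $a'<a$ are multiples of $2^r$ and may be dropped. The terms with $a'>a$ total at most $1/4$ in absolute value, and the last term is at most $1/8$ in absolute value. What remains lies strictly between $f_a$ and $f_a+1$. Taking the integer part gives Eq. (8). ∎

Thus the two sides produce identical key streams even if they round differently. After a wrong driving bit, they agree again as soon as $\ell$ correct ones have arrived. Errors in other ciphertext bits do not propagate. The conditional Lyapunov exponent is the public number $\ln\eta_1$, so the rate measured in Proposition 1 no longer depends on the key.

## 4. Security analysis

Let $d$ be a power of two and $q=2^r$. Let $\chi$ be an efficiently samplable distribution on $R$ with $|g|_1\le\beta$ on its support, where $\beta\ge2$. The Ring-LWE problem is to distinguish pairs

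$$(c_i,\ c_ig+e_i)\in(R/qR)^2,\qquad c_i\text{ uniform},\quad g,e_i\text{ drawn independently from }\chi,$$

from uniform pairs. The assumption is that polynomial-time algorithms have negligible advantage. It is the assumption used in Ref. [15], and its relation to worst-case problems on ideal lattices is studied in Refs. [19,20].

We take $N=1$ and

$$r=\gamma+\ell+\lceil\log_2(5d\beta^\ell)\rceil,\qquad L=r+3+\lceil\ell\log_2\beta\rceil. \tag{10}$$

For example, one may take $\gamma=32$, $d$ the least power of two above $\ell^3$, and $\chi$ a truncated discrete Gaussian of polynomial width. Then $\log q=O(\ell\log\ell)$.

To generate the key, draw $c\in R$ with coefficients uniform in $\{0,\dots,q-1\}$, and draw $g_1,\dots,g_\ell$ from $\chi$. Let $f_a(w)$ be the $a$th coefficient of $c\prod_{w_j=1}g_j$. Then $|f_a|<q\beta^\ell\le2^{L-3}$, so by Lemma 1(b) this is a program of depth one. Theorem 2 converts it into the key $b=b_1$.

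The intruder knows all public parameters. For a total of $Q$ steps it may run the receiver on ciphertexts and the transmitter on plaintexts, choosing each input after seeing the previous outputs. It may restart either device, with a new preamble, from any initial state. The *ideal system* is the one in which $F$ in Eq. (9) is a uniformly random function.

The error function of a test key $b'$ in a given channel is [3]

$$e(b')=\frac1{2^\gamma T}\sum_{n=1}^T|I_n'-I_n|,$$

where $I_n$ and $I_n'$ are the decryptions under $b$ and $b'$, and $n$ counts the steps after the preamble.

Let $\mathrm{Adv}$ be the best Ring-LWE advantage with $Q+T$ pairs, in the running time of the intruder and its test receiver plus $(Q+T)\,\mathrm{poly}(\ell,d,r)$. Put

$$\Delta=2\ell\,\mathrm{Adv}+(Q+T)2^{-\ell},\qquad C=T(Q+T)2^{-\ell}.$$

**Theorem 3.** The one-site scheme has the following properties.

(i) With up to $Q+T$ steps of access, the intruder distinguishes it from the ideal system with advantage at most $\Delta$.

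(ii) Suppose that, after its $Q$ steps, the intruder chooses a plaintext of $T$ steps. It distinguishes the encryption of this plaintext from a uniformly random string with advantage at most $2\Delta+C$.

(iii) Suppose that, after its $Q$ steps and any search, the intruder outputs a test key $b'$. On a fresh uniformly random ciphertext of $T$ steps, for every $\lambda>0$,

$$\Pr\Big[\Big|e(b')-\frac{1-4^{-\gamma}}3\Big|\ge\lambda\Big]\le2\exp(-2T\lambda^2)+\Delta+C. \tag{11}$$

*Proof.* (i) By Theorem 2, all that the intruder sees can be simulated with $Q+T$ queries to $F$. Here $F(w)$ consists of the leading $\gamma$ bits of the coefficients of $c\prod_{w_j=1}g_j$ modulo $q$. We repeat the hybrid argument of Ref. [15] to obtain explicit constants.

For sign strings $v$ of length $j-1<\ell$, define elements of $R/qR$ by

$$Y_\emptyset=c,\qquad Y_{v,-1}=Y_v,\qquad Y_{v,+1}=Y_vg_j+e_v,$$

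with independent $e_v$ drawn from $\chi$. The norm $|\cdot|_1$ is submultiplicative. So for $w$ of length $\ell$, each coefficient of $Y_w$ is within $\beta+\dots+\beta^\ell\le2\beta^\ell$ of $f_a(w)$ modulo $q$.

In hybrid $j$, the $Y_v$ with $v$ of length $j$ are independent and uniform, and those for longer strings follow the recursion. Hybrid $0$ is $Y$ itself, and hybrid $\ell$ is a random function. Given $Q+T$ challenge pairs, assign a new pair to $(Y_{v,-1},Y_{v,+1})$ whenever a new prefix $v$ of length $j-1$ is queried, and simulate the remaining levels. Ring-LWE pairs give hybrid $j-1$, and uniform pairs give hybrid $j$. Hence a test with $Q+T$ queries distinguishes $Y$ from a random function with advantage at most $\ell\,\mathrm{Adv}$.

Apply this to two tests. The first runs the intruder on the leading bits of $Y$. The second does the same, but reports whether some coefficient of a queried $Y_w$ lies within $2\beta^\ell$ of a multiple of $2^{r-\gamma}$. For a random function, Eq. (10) bounds the probability of this event by

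$$(Q+T)\,d\,(4\beta^\ell+1)2^{\gamma-r}\le(Q+T)2^{-\ell}.$$

For $Y$, its probability is larger by at most $\ell\,\mathrm{Adv}$. Unless the event occurs, the leading bits of $Y$ agree with $F$ on every query. Adding the bounds gives $\Delta$.

(ii) We use the standard argument for cipher feedback [11,21]. Compare the ideal system with a game in which the last $T$ key stream vectors are fresh and uniform. The two agree until the window $(s_{n-1},\dots,s_{n-\ell})$ at one of these steps repeats an earlier window.

In the second game the final ciphertext and its preamble are uniform and independent of the first phase. Each of its windows equals a given string with probability $2^{-\ell}$. Two of its windows are also equal with probability $2^{-\ell}$, even if they overlap, because each of the $\ell$ equalities fixes a new bit. So a repetition has probability at most $C$. Passing from the real to the ideal system costs $\Delta$ for the true encryption and $\Delta$ for the random string.

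(iii) Pass to the same game, at a cost of $\Delta+C$. Given the past, $S_n(a)$ and $K_n(a)$ are independent and uniform, while the test key stream $K'_n(a)$ is fixed. Hence the pairs $(I_n,I_n')$ are independent and uniform on $\{0,\dots,2^\gamma-1\}^2$. Each $2^{-\gamma}|I_n'-I_n|$ lies in $[0,1]$ and has mean $(1-4^{-\gamma})/3$. Hoeffding's inequality gives Eq. (11). ∎

Under the Ring-LWE assumption, $\Delta$ and $C$ are negligible for every polynomial-time intruder. Part (i) covers constant driving and DCCA as particular choices of ciphertext. It also shows that the $d$ channels are jointly pseudorandom, which is stronger than having small cross-correlation. Part (iii) proves that the error function stays near $1/3$ at any test key the intruder can find. We do not claim that every digit of $b$ matters. The purpose of a narrow key basin is to be hard to locate, and that is what Eq. (11) establishes. In part (ii), access to the receiver must end before the challenge. No self-synchronizing cipher can dispense with this, since the intruder could alter the last block and have the rest decrypted (cf. Ref. [11]).

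We finally determine which assumption is needed when the number of sites is any constant. Call a family of schemes of the form (7), with fixed $N$, *secure* if the following hold:

- The public parameters are computed, and the key is sampled, in time polynomial in $\ell$, with $\mu,L,\gamma,d,M$ polynomially bounded.
- Eq. (9) holds for some function $F$, whatever the initial state and rounding errors.
- $F$ is pseudorandom, that is, indistinguishable from a random function by polynomial-time algorithms making adaptive queries.

The proofs of (ii) and (iii) apply to every secure family. A *pseudorandom function in* $\mathrm{TC}^0$ is a pseudorandom function given by a polynomial-time sampler of constant-depth threshold circuits with polynomially bounded weights.

**Theorem 4.** A secure family with a fixed number of sites exists if and only if there is a pseudorandom function in $\mathrm{TC}^0$. Circuits of depth $N$ require at most $N$ sites, whatever their polynomial width.

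*Proof.* Arrange a circuit of depth $N$ in $N$ layers, inserting identity gates and padding to fixed polynomial sizes. By Lemma 1(a), every gate is a product sum in the outputs of the preceding layer. Let the $\Phi_j$ be the first $N-1$ layers. Let $f_a$ be the integer whose binary digits are the $a$th group of $\gamma$ outputs, and take $r=\gamma$ and $L=\gamma+3$. Theorem 2 gives a secure family.

Conversely, take a secure family, with $M\ge3$ without loss of generality. Start from $x_1(0)=1/2$ and apply $\ell+2$ fixed driving bits followed by the bits of $w$ in reverse order. Then $x_1(2\ell+2)$ is an affine function of $w$ with rational coefficients of polynomial length. Since $\delta_j\le1/2$, every site has $|2x_j-1|\le3/4$, even after rounding.

To evaluate Eq. (1) within $2^{-M}$, sum polynomially many terms of the arcsine series and multiply by an approximation of $b_j/2\pi$. Then add $b_j/4$, discard the integer part, and sum polynomially many terms of the series of $\cos2\pi t$. These steps use a constant number of rounds of iterated addition and multiplication of numbers of polynomial length. Both operations have uniform constant-depth threshold circuits of polynomial size [22].

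Chaining the $N$ sites, and clipping each result to $[0,1]$, gives a constant-depth circuit that can be built from the key in polynomial time. It follows Eq. (7) with admissible rounding errors. By Eq. (9), the digits selected in Eq. (7d) are exactly $F(w)$. ∎

Naor and Reingold [23] construct pseudorandom functions in $\mathrm{TC}^0$ from the decisional Diffie–Hellman assumption, and also from the hardness of factoring. Either assumption therefore gives a secure lattice of fixed size. Theorem 4 is related to Volkov's description of uniform $\mathrm{TC}^0$ by finitely many integer operations, including bitwise conjunction [24]. Here one analytic map takes the place of each layer, and digits are extracted only at the output.

## 5. Conclusion

One Lissajous map with one secret parameter, driven through a public linear coupling and read out by INT and MOD, suffices for a self-synchronizing cipher whose security reduces to Ring-LWE. It supplies $d$ jointly pseudorandom channels and synchronizes exactly in spite of rounding. For lattices of the form (7) with any fixed number of sites, the existence of pseudorandom functions in $\mathrm{TC}^0$ is both necessary and sufficient.

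The price is precision. The $f_a$ in section 4 share the same $(\ell+1)d$ products, and the proof of Theorem 1 gives a key of order $\ell^4d^2$ bits up to logarithmic factors. This is polynomial but impractical, and we claim no speed advantage over conventional ciphers or over evaluating $F$ directly. The key must also come from the stated generation procedure. Whether a uniformly random $b$ is secure, and how far the precision can be lowered, remain open.

## Reference

[1] L.M. Pecora and T.L. Carroll, Phys. Rev. Lett. 64 (1990) 821.

[2] S. Wang, J. Kuang, J. Li, Y. Luo, H. Lu and G. Hu, Phys. Rev. E 66 (2002) 065202.

[3] X.G. Wang, M. Zhan, C.-H. Lai and G. Hu, Chaos 14 (2004) 128.

[4] G.J. Hu, Z.J. Feng and R.L. Meng, IEEE Trans. Circuits Syst. I 50 (2003) 275.

[5] J. Zhou, W. Pei, J. Huang, A. Song and Z. He, arXiv:nlin/0506026.

[6] J. Zhou, W. Pei, K. Wang, J. Huang and Z. He, Secure communication scheme based on asymptotic model of deterministic randomness, arXiv preprint (July 2005).

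[7] S. Wang and G. Hu, arXiv:0806.3129.

[8] Z. Lin, G. Wang, X. Wang, S. Yu and J. Lü, Security performance analysis of a chaotic stream cipher, Nonlinear Dyn. (2018).

[9] B. Chen, S. Yu, D.D.-U. Li and J. Lü, Cryptanalysis of some self-synchronous chaotic stream ciphers and their improved schemes, Int. J. Bifurcation Chaos (2021).

[10] S. Everett, arXiv:2405.03038.

[11] B. Dravie, P. Guillot and G. Millérioux, Des. Codes Cryptogr. 82 (2017) 377.

[12] A. Daneshgar and F. Mohebbipoor, arXiv:1709.08613.

[13] P. Mehdipour, A. Miranda Alves, G. Honorato and M. Salarinoghabi, arXiv:2603.20937.

[14] M.J. Song, I. Zadik and J. Bruna, arXiv:2106.10744.

[15] A. Banerjee, C. Peikert and A. Rosen, Pseudorandom functions and lattices, EUROCRYPT 2012; IACR ePrint 2011/401.

[16] J.A. Gonzalez, L.I. Reyes and L.E. Guerrero, Chaos 11 (2001) 1.

[17] D. Yarotsky, arXiv:2102.10911.

[18] F.-L. Fan, Z.-Y. Li, C.-Y. Wang and J.-J. Wang, arXiv:2607.06781.

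[19] V. Lyubashevsky, C. Peikert and O. Regev, J. ACM 60 (2013) 43.

[20] C. Peikert, O. Regev and N. Stephens-Davidowitz, Pseudorandomness of Ring-LWE for any ring and modulus, STOC 2017.

[21] A. Alkassar, A. Geraldy, B. Pfitzmann and A.-R. Sadeghi, Optimized self-synchronizing mode of operation, FSE 2001.

[22] W. Hesse, E. Allender and D.A.M. Barrington, J. Comput. Syst. Sci. 65 (2002) 695.

[23] M. Naor and O. Reingold, J. ACM 51 (2004) 231.

[24] S. Volkov, arXiv:1611.04843.
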